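\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frat}{Frat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite $p$-groups with the same subgroups in a large power]
{Finite $p$-groups with the same subgroups\\ in a large direct power}
\author{Claude}
\date{Autonomous unpublished manuscript}

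\begin{abstract}
Kearnes and Szendrei proved that for a finite group $G$ with abelian Sylow subgroups, the subgroups of $G^3$ determine those of all the direct powers of $G$. We show that no fixed power has this property for finite groups in general, whether one compares the subgroups themselves or only their lattices. For any odd prime $p$ and any $k$, we construct metabelian $p$-groups $G$ and $H$ on the same set such that $G^k$ and $H^k$ have exactly the same subgroups, while the subgroup lattices of $G^m$ and $H^m$ are not isomorphic for any large $m$. The construction also gives arbitrarily many non-isomorphic $p$-groups which have the same subgroups in every power. The groups are obtained from one another by twisting the multiplication with a bilinear form.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be any finite group, and write $\Sub(G)$ for its lattice of subgroups. Suppose that $H$ is a second group with the same underlying set. The groups $G$ and $H$ are called \emph{term equivalent} if the multiplication of each of them is given by a word in the other. In this case
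\begin{equation}\label{eq:same}
\Sub(G^k)=\Sub(H^k)
\end{equation}
for all $k$. Conversely, if \eqref{eq:same} holds for $k=|G|^2$, then $G$ and $H$ are term equivalent, as one sees from the subgroup generated by two tuples which list all the pairs of elements. Note also that \eqref{eq:same} for one value of $k$ implies \eqref{eq:same} for all smaller values.

The first few powers of a group often carry a great deal of information. By work of R. Baer \cite{Baer}, a finite abelian group $G$ is determined up to isomorphism by the lattice $\Sub(G^3)$, and M. Suzuki \cite{Suzuki} proved that a finite simple group is determined by $\Sub(G^2)$. We refer to \cite{Schmidt} for further results of this type. It was long unknown whether every finite group is determined by $\Sub(G^3)$, until K. A. Kearnes and \'A. Szendrei \cite{KS04} found term equivalent groups that are not isomorphic. Their examples have cyclic Sylow subgroups. For such groups, they also showed that $\Sub(G^2)\simeq\Sub(H^2)$ implies $\Sub(G^m)\simeq\Sub(H^m)$ for all $m$. In \cite{KS05} they proved that if $G$ has abelian Sylow subgroups, then every operation which preserves the subgroups of $G^3$ is given by a word. E. Aichinger, P. Mayr, and R. McKenzie \cite{AMM} later showed that the last statement holds for every finite group if $3$ is replaced by an exponent depending on the group.

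These results leave open the following problem, which goes back to \cite{KS04, KS05}. Is there one integer $k$, perhaps $k=3$, such that for any two finite groups $G$ and $H$ on the same set, the equality \eqref{eq:same} forces them to have the same subgroups in all powers? Does it at least force the lattices $\Sub(G^m)$ and $\Sub(H^m)$ to be isomorphic for all $m$? We prove that both answers are negative.

\begin{theorem}\label{thm:main}
Let $p$ be any odd prime, and let $k\geq 1$ and $r\geq 2$ be integers such that $p^r\geq 2rk+1$.

There exist $p^r$ metabelian groups $G_1,\dots,G_{p^r}$, all defined on the same set of $p^{2r(3rk+1)}$ elements, with the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item We have $\Sub(G_i^k)=\Sub(G_j^k)$ for all $i,j$.
\item The lattices $\Sub(G_i^m)$ and $\Sub(G_j^m)$ are not isomorphic whenever $i\neq j$ and $m\geq 2r(2rk+1)$.
\end{enumerate}
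\end{theorem}

For given $p$ and $k$, the hypothesis holds for all large $r$. With another choice of parameters, the same construction shows that the phenomenon of \cite{KS04} also occurs among $p$-groups, where we know of no earlier example.

\begin{theorem}\label{thm:all}
Let $p$ be any odd prime and let $r\geq2$ be any integer.

There exist $p^r$ finite metabelian $p$-groups on the same set which are pairwise term equivalent and pairwise non-isomorphic.
\end{theorem}

Let $\kappa_p(n)$ denote the least $k\geq1$ such that \eqref{eq:same} implies term equivalence for all metabelian $p$-groups $G$ and $H$ of order at most $p^n$. Theorem \ref{thm:main} gives its order of growth up to a polynomial.

\begin{corollary}\label{cor:growth}
For any odd prime $p$ and any $n>p$, we have
\[ \frac{n}{8\lceil\log_p n\rceil^2}<\kappa_p(n)\leq n^3. \]
\end{corollary}

Our method comes from the work of A. Caranti and C. Tsang \cite{CT} on multiple holomorphs, which builds on \cite{Car18}. They deform a $p$-group $G$ of class two by setting
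\[ x\circ y=xy\Delta_\sigma(x,y),\qquad \Delta_\sigma(x,y)=[x,y]^\sigma, \]
for an endomorphism $\sigma$ of $G'$, and they decide by linear algebra whether $(G,\circ)$ is isomorphic to $G$. When $\sigma$ is a power map, the form $\Delta_\sigma$ is a word. We shall apply the same deformation to metabelian groups of large class, and choose $\sigma$ so that $\Delta_\sigma$ agrees with a word on any $k$ pairs of elements, but with no single word on all pairs. Our groups are semidirect products in which only the action changes, and this feature is shared with the examples of \cite{KS04}.

\begin{remark}
One may also ask for a uniform exponent $k$ such that \emph{every} operation preserving the subgroups of $G^k$ is given by a word. This question is studied by J. Shaw \cite{Shaw}. Theorem \ref{thm:main} shows that there is no such $k$, but we claim no novelty for this consequence. The point here is that the second operation is itself a group operation, and that the difference is visible in the abstract lattices. We do not treat the prime $2$.
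\end{remark}

The following conventions are in force for the rest of the paper.

\begin{notation}
Maps are composed from left to right, and $p$ is an odd prime. For a group $G$, we write:
\begin{itemize}
\item $G'$, $Z(G)$, and $\Frat(G)$ for its derived subgroup, center, and Frattini subgroup;
\item $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$ for $x,y\in G$.
\end{itemize}
If $G$ is metabelian and $P=\sum n_{ij}X^iY^j\in\Z[X^{\pm1},Y^{\pm1}]$, then we put
\[ [x,y]^P=\prod_{i,j}\big([x,y]^{x^iy^j}\big)^{n_{ij}}. \]
On a metabelian group, every word in $x,y$ may be written as $x^my^n[x,y]^P$.
\end{notation}

The paper is organized as follows. In Section \ref{sec:forms}, we give a criterion for a bilinear form to leave the subgroups of $G^k$ unchanged, together with a small example. In Section \ref{sec:family}, we define our groups and check the criterion by interpolation over a finite field. In Section \ref{sec:iso}, we determine which of the deformed groups are isomorphic and deduce Theorem \ref{thm:all}. In Section \ref{sec:lattice}, we separate the subgroup lattices of their large powers and prove Theorem \ref{thm:main}.

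\section{Subgroups of direct powers via bilinear forms}\label{sec:forms}

In this section $G$ is a finite metabelian $p$-group. By a \emph{bilinear form} on $G$, we shall mean a map
\[ \Delta: G/G'\times G/G'\rightarrow G'\cap Z(G) \]
which is a homomorphism in each argument and whose values have order dividing $p$. We write $\Delta(x,y)$ for $\Delta(xG',yG')$, and we put
\[ x\circ y=xy\Delta(x,y)\mbox{ for all }x,y\in G. \]
As in \cite{CT}, we call $(G,\circ)$ the \emph{circle group} of $\Delta$.

\begin{proposition}\label{prop:circle}
Let $\Delta$ be a bilinear form on $G$.

The circle group is a metabelian group. If $P\in\Z[X,Y]$ is such that $p$ divides $P(1,1)$, then the word $[x,y]^P$ takes the same value in $G$ and in $(G,\circ)$ for all $x,y\in G$.
\end{proposition}

\begin{proof}
Both $(x\circ y)\circ z$ and $x\circ(y\circ z)$ equal $xyz\Delta(x,y)\Delta(x,z)\Delta(y,z)$. The identity of $G$ is an identity for $\circ$, and $x^{-1}\Delta(x,x)$ is an inverse of $x$. The two operations agree whenever one factor lies in $G'$. Hence $G'$ is an abelian normal subgroup of $(G,\circ)$, and each element acts on it in the same way in both groups. Comparing $x\circ y$ with $y\circ x$, we find that the commutator in $(G,\circ)$ is
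\[ [x,y]_\circ=[x,y]z,\mbox{ where }z=\Delta(x,y)\Delta(y,x)^{-1}. \]
Thus $(G,\circ)$ is metabelian. Since $z$ is central and $z^p=1$, the value of the word in $(G,\circ)$ is $[x,y]^Pz^{P(1,1)}=[x,y]^P$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\Delta$ be a bilinear form on $G$ and let $k\geq1$. Suppose that for any $k$ pairs $(x_i,y_i)\in G\times G$, there is $P\in\Z[X,Y]$ with $P(1,1)$ divisible by $p$ such that
\[ \Delta(x_i,y_i)=[x_i,y_i]^P\mbox{ for all }1\leq i\leq k. \]

The groups $G^k$ and $(G,\circ)^k$ have the same subgroups. If one polynomial $P$ works for all pairs, then $G$ and $(G,\circ)$ are term equivalent.
\end{proposition}

\begin{proof}
Let $x=(x_i)$ and $y=(y_i)$ be two $k$-tuples, and choose $P$ for the pairs $(x_i,y_i)$. We have $x\circ y=xy[x,y]^P$ in $G^k$. By Proposition \ref{prop:circle}, we also have $xy=x\circ y\circ[x,y]_\circ^{-P}$ in $(G,\circ)^k$. A subgroup for either operation is therefore closed under the other, and so is a subgroup for the other by finiteness. The last claim follows from the same two formulas.
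\end{proof}

The next example is not needed later. It shows the mechanism in a simple case, and it already gives a group of order $3^6$ for which \eqref{eq:same} holds with $k=3$ but not with $k=4$.

\begin{example}\label{ex:small}
Let $M=\Fp[t]/(t^{p+1})$ and $g=1+t$, which is a unit of order $p^2$. Let $G=\langle g\rangle\ltimes M$, where $g$ acts by multiplication. This group has order $p^{p+3}$ and exponent $p^2$, and we write $M$ additively. For $x=(g^i,a)$ and $y=(g^j,b)$, we have
\[ [x,y]=a(g^j-1)-b(g^i-1)\equiv\delta(x,y)t\pmod{t^2}, \]
where $\delta(x,y)=a(0)j-b(0)i\in\Fp$. Consider the bilinear form
\[ \Delta(x,y)=\delta(x,y)t^p. \]

Given $p$ pairs, the non-zero vectors $(i,j)\in\Fp^2$ among them span at most $p$ of the $p+1$ lines through the origin. So some linear form $\ell$ vanishes at none of these vectors. For $P=\ell(X-1,Y-1)^{p-1}$, we get
\[ [x,y]^P=\ell(i,j)^{p-1}\delta(x,y)t^p=\Delta(x,y) \]
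at each of the given pairs. Thus $G^p$ and $(G,\circ)^p$ have the same subgroups.

Now take $p+1$ pairs with $\delta(x,y)=1$, where $(i,j)$ runs over $(0,1)$ and $(1,0),\dots,(1,p-1)$. Suppose that a word $x^my^n[x,y]^P$ agrees with $\Delta$ at all of them. The pairs with $(i,j)=(1,0),(0,1)$ show that $p^2$ divides $m$ and $n$. It follows that
\[ P(g^i,g^j)\equiv t^{p-1}\equiv 1+g+\dots+g^{p-1}\pmod{t^p} \]
for each $(i,j)$. Reduce the exponents and the coefficients of $P$ modulo $p$, and view the coefficients as a function $\Fp^2\rightarrow\Fp$. The congruences say that this function has sum $1$ on every affine line. Its total sum is then $0$ when computed with $p$ parallel lines, and $1$ when computed with the $p+1$ lines through the origin. This is absurd, so the subgroup of $G^{p+1}$ generated by our two tuples is not closed under $\circ$.
\end{example}

We close this section with the upper bound in Corollary \ref{cor:growth}.

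\begin{proposition}\label{prop:upper}
We have $\kappa_p(n)\leq n^3$ for all $n\geq2$.
\end{proposition}

\begin{proof}
Let $G$ and $H$ be metabelian $p$-groups of order at most $p^n$ which satisfy \eqref{eq:same} for $k=n^3$. Let $W$ be the group of word maps $G\times G\rightarrow G$ under pointwise multiplication. It is a metabelian group on two generators $x,y$, of class at most $n-1$ and of exponent dividing $p^n$. Its derived subgroup is generated by the elements $[x,y]^{(X-1)^i(Y-1)^j}$ with $i+j\leq n-3$. Hence $|W|\leq p^\ell$ for
\[ \ell=2n+n\binom{n-1}{2}<n^3. \]
Adding one pair at a time, we may choose a set $S$ of at most $\ell$ pairs such that an element of $W$ is determined by its values on $S$. By \eqref{eq:same}, the multiplication of $H$ agrees with an element of $W$ on $S$ together with any one further pair. This element does not depend on the further pair, so the multiplication of $H$ lies in $W$. The same holds with $G$ and $H$ interchanged.
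\end{proof}

\section{A family of finite metabelian $p$-groups}\label{sec:family}

From now on, we fix integers $r\geq2$ and $e\geq3$, and we put $q=p^{2r}$. Let $K$ be the field with $q$ elements and let $F$ be its subfield with $p^r$ elements. Choose a generator $\theta$ of $K^\times$, and put
\[ \eta=\theta^{p^r-1},\qquad L=\theta F=\{v\in K: v^{p^r}=\eta v\}. \]
Note that $\eta$ has order $p^r+1$, and that $\theta^j\in F$ if and only if $p^r+1$ divides $j$. In particular $L\cap F=0$.

\begin{proposition}\label{prop:field}
The following statements hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item We have $K=\Fp(\eta)$, and $L\cap L^\tau=0$ for every $1\neq\tau\in\Aut(K)$.
\item Let $d\in K$, and let $h\in\Fp[T]$ have degree less than $e$ and satisfy $h(0)=0$. If $h(v)-dv\in L$ for $e$ distinct elements $v\in L$, then $h$ is a scalar multiple of $T$ and $d\in F$.
\end{enumerate}
\end{proposition}

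\begin{proof}
A proper subfield of $K$ has at most $p^r$ elements, so it cannot contain $\eta$. If $v\neq0$ and $v^\tau$ both lie in $L$, then $\eta^\tau=(v^\tau)^{p^r-1}=\eta$, whence $\tau=1$. This proves (a).

In (b), the hypothesis implies $e\leq p^r$. Write $h=\sum h_jT^j$. The polynomial $\theta^{-1}h(\theta T)-dT$ has degree less than $e$ and takes values in $F$ at $e$ points of $F$. By Lagrange interpolation, its coefficients lie in $F$. Thus $h_1-d\in F$, and $h_j\theta^{j-1}\in F$ for $2\leq j<e$. For these $j$ we have $\theta^{j-1}\notin F$, so $h_j=0$.
\end{proof}

Let $R$ be the Galois ring of characteristic $p^e$ with residue field $K$. Explicitly, $R=(\Z/p^e\Z)[T]/(\mu)$ for a monic polynomial $\mu$ of degree $2r$ which is irreducible modulo $p$. We use the following standard facts (see \cite{McD}). The ring $R$ is local and is free of rank $2r$ over $\Z/p^e\Z$. Reduction modulo $p$ identifies $\Aut(R)$ with $\Aut(K)$. The polynomial $\mu$ splits over $R$ with roots that are distinct modulo $p$, so that
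\begin{equation}\label{eq:split}
R\otimes_{\Z}R\simeq\prod_{\tau\in\Aut(R)}R,\qquad a\otimes b\mapsto(a^\tau b)_\tau.
\end{equation}
We write $\overline{a}$ for the image of $a\in R$ in $K$. For $c\in K$, the element $p^{e-1}c$ of $R$ is well-defined. We also have the homomorphism
\[ \nu:1+pR\rightarrow(K,+);\qquad \nu(1+pw)=\overline{w}. \]
Since $p$ is odd, the binomial theorem gives
\begin{equation}\label{eq:binomial}
(1+pT)^{p^{s-1}}\equiv1+p^sT\pmod{p^{s+1}\Z[T]}\mbox{ for all }s\geq1,
\end{equation}
as well as
\begin{equation}\label{eq:geometric}
1+u+\dots+u^{n-1}\in n(1+pR)\mbox{ for all }u\in1+pR\mbox{ and }n\geq1.
\end{equation}
In particular, the exponents of $1+pR$ and $1+p^2R$ divide $p^{e-1}$ and $p^{e-2}$, respectively.

\begin{definition}
A subgroup $U$ of $1+pR$ is \emph{admissible} if it is generated by $r$ elements whose images under $\nu$ form an $\Fp$-basis of $L$.
\end{definition}

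\begin{proposition}\label{prop:admissible}
Let $U$ be admissible.

We have $U\simeq(\Z/p^{e-1}\Z)^r$ and $1+p^{e-1}L\subseteq U$. If $1+p^sw\in U$ with $1\leq s\leq e-1$, then $\overline{w}\in L$.
\end{proposition}

\begin{proof}
Let $u$ be a product of powers of the $r$ generators, with exponents not all divisible by $p^{e-1}$. Then $u=u_0^{p^{t-1}}$ for some $1\leq t\leq e-1$ and some $u_0\in U$ with $0\neq\nu(u_0)\in L$. By \eqref{eq:binomial}, we have
\[ u\equiv1+p^t\nu(u_0)\pmod{p^{t+1}R}. \]
Thus $u\neq1$, which gives the structure of $U$. The other two claims follow from the same congruence.
\end{proof}

For an admissible subgroup $U$, let $G(U)=U\ltimes R$ be the set $U\times R$ with the multiplication
\[ (u,a)(u',a')=(uu',au'+a'). \]
This is a metabelian group of order $p^{r(3e-1)}$. We identify the abelian normal subgroup $B=\{(1,a):a\in R\}$ with the additive group of $R$, and then $(u,a)$ acts on $B$ as multiplication by $u$. For $x=(u,a)$ and $y=(u',a')$, we have
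\begin{equation}\label{eq:formulas}
[x,y]=a(u'-1)-a'(u-1),\qquad x^n=\big(u^n,a(1+u+\dots+u^{n-1})\big).
\end{equation}
It follows that $G(U)'=pR$. Moreover, the map $x\mapsto(\nu(u),\overline{a})$ is a homomorphism onto $L\times K$, and
\begin{equation}\label{eq:delta}
[x,y]\equiv p\,\delta(x,y)\pmod{p^2R},\qquad \delta(x,y)=\overline{a}\,\nu(u')-\overline{a'}\,\nu(u).
\end{equation}
For each $c\in K$, we thus obtain a bilinear form
\[ \Delta_c(x,y)=\tfrac12p^{e-1}c\,\delta(x,y) \]
on $G(U)$, with values in the central subgroup $p^{e-1}R$. It is the form $\Delta_\sigma$ of the introduction, where $\sigma$ is multiplication by $\frac12p^{e-2}c$ on $pR$. Let $\circ_c$ denote the corresponding operation.

\begin{proposition}\label{prop:local}
Let $U$ be admissible, put $G=G(U)$, and let $c\in K$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $e\geq2rk+1$, then $G^k$ and $(G,\circ_c)^k$ have the same subgroups.
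\item If $e\geq2q$, then $G$ and $(G,\circ_c)$ are term equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in\Z[X,Y]$ have total degree at most $e-2$, and put
\[ P_f=p^{e-2}f\left(\frac{X-1}{p},\frac{Y-1}{p}\right). \]
This polynomial has integer coefficients, and $p$ divides $P_f(1,1)$ because $e\geq3$. For $x=(u,a)$ and $y=(u',a')$, we deduce from \eqref{eq:delta} that
\[ [x,y]^{P_f}=[x,y]P_f(u,u')=p^{e-1}f(\nu(u),\nu(u'))\,\delta(x,y). \]
This equals $\Delta_c(x,y)$ if $f(\nu(u),\nu(u'))=c/2$. It also equals $\Delta_c(x,y)$ if $\nu(u)=\nu(u')=0$, for then $\delta(x,y)=0$. By Proposition \ref{prop:criterion}, it suffices to find a polynomial over $\Fp$ of degree at most $e-2$ with value $c/2$ at any $k$ given non-zero points of $L\times L$ in case (a), and at all the non-zero points in case (b).

Let us first ignore the degree. The polynomial
\[ E=X^{p^r-1}+(1-X^{q-1})Y^{p^r-1}\in\Fp[X,Y] \]
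has value $\eta$ at every non-zero point of $L\times L$. Since $K=\Fp(\eta)$, some polynomial $f_0$ in $E$ over $\Fp$ has value $c/2$ at all of these points. Reducing $f_0$ modulo $X^q-X$ and $Y^q-Y$ brings its degree down to at most $2q-2$, which proves (b).

For (a), let $A_j\subseteq K^k$ be the image of the polynomials over $\Fp$ of degree at most $j$ under evaluation at the $k$ given points. We have $\dim_{\Fp}A_0=1$ and $\dim_{\Fp}K^k=2rk$. If $A_j=A_{j+1}$, then $A_j$ is closed under multiplication by the images of $X$ and $Y$, and so it is the image of all of $\Fp[X,Y]$. The chain therefore stabilizes by $j=2rk-1$. Hence $f_0$ agrees at the given points with a polynomial of degree at most $2rk-1\leq e-2$.
\end{proof}

\section{Isomorphism classes of the circle groups}\label{sec:iso}

We keep the notation of Section \ref{sec:family}, and $U$ denotes an admissible subgroup. For $c\in K$ and $u\in1+pR$, put
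\[ u^{[c]}=u\big(1+p^{e-1}c\,\nu(u)\big)=u+p^{e-1}c\,\nu(u). \]
The map $u\mapsto u^{[c]}$ is a homomorphism. Since $e\geq3$, it satisfies
\[ \nu(u^{[c]})=\nu(u)\mbox{ and }(u^{[c]})^{[d]}=u^{[c+d]}. \]
Thus it maps $U$ isomorphically onto an admissible subgroup $U_c$, and
\begin{equation}\label{eq:shift}
U_{c'}=(U_c)_{c'-c}\mbox{ for all }c,c'\in K.
\end{equation}

The circle groups belong to the same family as $G(U)$. The isomorphism below is of the kind used in \cite[Section 3]{CT} to remove the symmetric part of a form.

\begin{proposition}\label{prop:model}
For any $c\in K$, we have $(G(U),\circ_c)\simeq G(U_c)$.
\end{proposition}

\begin{proof}
Put $\varepsilon=p^{e-1}c$, and consider the bijection
\[ (u,a)\mapsto\big(u^{[c]},\,a+\tfrac12\varepsilon a\,\nu(u)\big). \]
Let $x=(u,a)$ and $y=(u',a')$, and write $v=\nu(u)$ and $v'=\nu(u')$. The second coordinate of the image of $x\circ_cy$ is
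\[ au'+a'+\tfrac12\varepsilon(av'-a'v)+\tfrac12\varepsilon(a+a')(v+v'). \]
The second coordinate of the product of the images of $x$ and $y$ is
\[ (a+\tfrac12\varepsilon av)(u'+\varepsilon v')+a'+\tfrac12\varepsilon a'v'. \]
Both equal $au'+a'+\varepsilon av'+\frac12\varepsilon(av+a'v')$, and the first coordinates clearly agree.
\end{proof}

Next, we show that $B^m$ can be recognized inside $G(U)^m$ from its subgroup lattice alone. An isomorphism between the subgroup lattices of two finite $p$-groups preserves the orders of subgroups, since these are given by the lengths of maximal chains. It preserves cyclic subgroups, since these are the subgroups whose own subgroups form a chain. It also preserves the Frattini subgroup.

We write the elements of $G(U)^m$ as pairs $(u,a)$ with $u\in U^m$ and $a\in R^m$, and all ring operations on tuples are taken coordinatewise.

\begin{proposition}\label{prop:base}
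Let $m\geq1$, and let $A$ be a subgroup of $G(U)^m$ such that $\Sub(A)\simeq\Sub(B^m)$.

We have $A=B^m$.
\end{proposition}

\begin{proof}
Since $B^m\simeq(\Z/p^e\Z)^{2rm}$, the remarks above show that $|A|=|B^m|$ and that:
\begin{enumerate}[label=(\roman*)]
\item the index of $\Frat(A)$ in $A$ is $p^{2rm}$;
\item every element of $A$ outside $\Frat(A)$ has order $p^e$;
\item $\langle x,y\rangle=\langle x\rangle\langle y\rangle$ for all $x,y\in A$, by a comparison of orders.
\end{enumerate}
By \eqref{eq:geometric} and \eqref{eq:formulas}, an element $(u,a)$ has order $p^e$ only if $\overline{a}\neq0$. By (i) and (ii), the homomorphism $(u,a)\mapsto\overline{a}$ therefore identifies $A/\Frat(A)$ with $K^m$.

Suppose that $A$ is not contained in $B^m$. Let $s$ be the largest integer such that $u\equiv1\pmod{p^s}$ for all $(u,a)\in A$, so that $1\leq s\leq e-1$. By Proposition \ref{prop:admissible}, sending $(1+p^sw,a)$ to $\overline{w}$ defines a non-trivial homomorphism $A\rightarrow L^m$. We view it as an $\Fp$-linear map
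\[ \omega:K^m\rightarrow L^m. \]

Let $\xi,\xi'\in K^m$ be linearly independent over $\Fp$, and choose preimages $x,y\in A$. By \eqref{eq:formulas}, the commutator $[x,y]$ lies in $p^sR^m$ and
\[ [x,y]\equiv p^s\big(\xi\omega(\xi')-\xi'\omega(\xi)\big)\pmod{p^{s+1}}. \]
By (iii), we have $[x,y]=x^iy^j$ for some $i,j\geq1$. Write $(i,j)=p^t(i_0,j_0)$ with $i_0,j_0$ not both divisible by $p$. By \eqref{eq:geometric}, the second coordinate of $x^iy^j$ has the form $p^tb$ with $\overline{b}=i_0\xi+j_0\xi'\neq0$. Hence $t\geq s$, and
\begin{equation}\label{eq:span}
\xi\omega(\xi')-\xi'\omega(\xi)\in\Fp\xi+\Fp\xi'.
\end{equation}

Let $N=\ker(\omega)$, and let $I$ be the non-empty set of coordinates in which $\omega$ is not identically zero. Fix $l\in I$, and choose $\xi'$ with $\omega(\xi')_l\neq0$. The space $N$ embeds in $K^m/\Fp\xi'$. By \eqref{eq:span}, the linear map
\[ N\rightarrow K^m/\Fp\xi';\qquad \xi\mapsto\xi\omega(\xi') \]
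sends each vector to a multiple of itself. It is thus given by a scalar $\lambda\in\Fp$. In the $l$th coordinate, this says that
\[ \xi_l\big(\omega(\xi')_l-\lambda\big)\in\Fp\xi'_l\mbox{ for all }\xi\in N. \]
We have $\omega(\xi')_l\neq\lambda$ because $L\cap\Fp=0$. So the projection of $N$ to the $l$th coordinate has dimension at most $1$ over $\Fp$.

As this holds for every $l\in I$, the codimension of $N$ in $K^m$ is at least $(2r-1)|I|$. But it equals the rank of $\omega$, which is at most $r|I|$. This contradicts $r\geq2$. Hence $A\leq B^m$, and equality holds because the orders agree.
\end{proof}

\begin{proposition}\label{prop:eigen}
Let $u,u'\in R^m$, and suppose that multiplication by $u$ and multiplication by $u'$ are conjugate under an automorphism of the additive group $R^m$.

Every coordinate of $u$ has the form $(u'_j)^\tau$ for some $j$ and some $\tau\in\Aut(R)$.
\end{proposition}

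\beg{proof}
Extend scalars from $\Z/p^e\Z$ to $R$. By \eqref{eq:split}, the two maps become diagonal matrices $D$ and $D'$ over $R$, whose entries are the conjugates of the coordinates of $u$ and $u'$, respectively. We have $DC=CD'$ for an invertible matrix $C$. Since $R$ is local, each row of $C$ contains a unit. If $C_{ij}$ is a unit, then $(D_{ii}-D'_{jj})C_{ij}=0$ gives $D_{ii}=D'_{jj}$.
\end{proof}

\begin{proposition}\label{prop:iso}
For any $c\in K$, we have $G(U)\simeq G(U_c)$ if and only if $c\in F$.
\end{proposition}

\begin{proof}
If $c\in F$, then $cL\subseteq L$, and so $U_c=U$ by Proposition \ref{prop:admissible}.

Conversely, an isomorphism $G(U)\rightarrow G(U_c)$ maps $B$ onto $B$ by Proposition \ref{prop:base}. Choose $u\in U$ with $\nu(u)\neq0$. Multiplication by $u$ is then conjugate to multiplication by some $u'\in U_c$, and $u=(u')^\tau$ for some $\tau$ by Proposition \ref{prop:eigen}. Since $\nu(u)\in L\cap L^\tau$, Proposition \ref{prop:field}(a) gives $\tau=1$. Thus $u\in U_c$, and so
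\[ 1+p^{e-1}c\,\nu(u)=u^{-1}u^{[c]}\in U_c. \]
By Proposition \ref{prop:admissible} we get $c\,\nu(u)\in L$, which means that $c\in F$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:all}}
Take $e=2q$, and let $c$ range over a set of $p^r$ coset representatives of $F$ in the additive group $K$. By Proposition \ref{prop:local}(b), the groups $(G(U),\circ_c)$ are term equivalent to $G(U)$, and hence to each other. They are pairwise non-isomorphic by \eqref{eq:shift} and Propositions \ref{prop:model} and \ref{prop:iso}. \qed

\section{Subgroup lattices of large powers}\label{sec:lattice}

In this final section, we assume that
\[ 3\leq e\leq p^r. \]
We shall need the following theorem of Baer \cite{Baer} (see also \cite[Section 2.6]{Schmidt}): for $n\geq3$, every automorphism of the subgroup lattice of $(\Z/p^e\Z)^n$ is induced by a group automorphism.

\subsection{Separating the lattices}

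The argument has two parts. We first extract from a lattice isomorphism a polynomial which maps some elements of $U$ into $U_c$. We then show, one power of $p$ at a time, that such a polynomial must behave like a power map.

\begin{proposition}\label{prop:polynomial}
Let $U$ and $V$ be admissible, and suppose that $\Sub(G(U)^m)\simeq\Sub(G(V)^m)$ for some $m\geq2re$.

There exist $u_1,\dots,u_e\in U$ with distinct images under $\nu$, and $g\in\Z[X]$ with $g(1)=1$ and with derivative $g'(1)$ prime to $p$, such that
\[ g(u_i)\in V\mbox{ for all }1\leq i\leq e. \]
\end{proposition}

\begin{proof}
Since $e\leq p^r=|L|$, we may choose $u_1=1,u_2,\dots,u_e\in U$ with distinct images under $\nu$. Let $y\in U^m$ be a tuple with entries from $u_1,\dots,u_e$ in which each $u_i$ occurs at least $2r$ times. We regard $y$ as the element $(y,0)$ of $G(U)^m$. It has order $p^{e-1}$, and $\langle y\rangle\cap B^m=1$.

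Let $\Lambda$ be an isomorphism between the two lattices. By Proposition \ref{prop:base}, it maps $B^m$ to $B^m$. By Baer's theorem, there is an additive automorphism $\beta$ of $R^m$ such that $C^\Lambda=C^\beta$ for all $C\leq B^m$. We also have $\langle y\rangle^\Lambda=\langle y'\rangle$ for an element $y'=(t,b)$ of order $p^{e-1}$ with $\langle y'\rangle\cap B^m=1$. In particular, the tuple $t\in V^m$ has order $p^{e-1}$.

A subgroup $C$ of $B^m$ is normalized by $y$ if and only if
\[ \langle C,y\rangle\cap B^m=C, \]
and likewise for $y'$. This condition is preserved by $\Lambda$. Let $\Theta$ be the automorphism of $R^m$ obtained by applying $\beta$, multiplying by $t$, and then applying $\beta^{-1}$. We conclude that every additive subgroup of $R^m$ which is invariant under multiplication by $y$ is invariant under $\Theta$.

This applies to each coordinate copy of $R$, and to the diagonal of any two coordinates in which $y$ has the same entry. Hence there are additive maps $\Theta_i:R\rightarrow R$ such that $\Theta$ acts as $\Theta_i$ on each coordinate where $y$ has the entry $u_i$. Now choose $\xi\in R^m$ such that for each $i$, the entries of $\xi$ in these coordinates generate the additive group of $R$. This is possible because there are at least $2r$ of them. The subgroup $\xi\,\Z[y]$ is invariant under $y$, so
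\[ \xi^\Theta=\xi\,g(y)\mbox{ for some }g\in\Z[X]. \]
By the choice of $\xi$, the map $\Theta_i$ is multiplication by $g(u_i)$. Thus $\Theta$ is multiplication by $g(y)$. It follows that $g(y)$ has order $p^{e-1}$, and by Proposition \ref{prop:eigen} that
\[ g(u_i)\in V^{\tau_i}\mbox{ for some }\tau_i\in\Aut(R). \]

The element $g(1)$ of $\Z/p^e\Z$ is fixed by $\Aut(R)$, so it lies in $V$. Since $L\cap\Fp=0$, Proposition \ref{prop:admissible} forces $g(1)=1$ in $R$. Changing the constant term of $g$ by a multiple of $p^e$, we may assume that $g(1)=1$ in $\Z$. Then
\begin{equation}\label{eq:linear}
g(1+pT)\equiv1+g'(1)pT\pmod{p^2\Z[T]}.
\end{equation}
If $p$ divided $g'(1)$, then $g(y)$ would lie in $(1+p^2R)^m$ and its order would divide $p^{e-2}$. So $g'(1)$ is prime to $p$. Finally, for $i\geq2$ the element
\[ \nu(g(u_i))=g'(1)\nu(u_i) \]
is non-zero and lies in $L\cap L^{\tau_i}$. Hence $\tau_i=1$ by Proposition \ref{prop:field}(a).
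\end{proof}

\begin{proposition}\label{prop:separate}
Let $U$ be admissible, let $c\in K$, and let $m\geq2re$.

If $\Sub(G(U)^m)\simeq\Sub(G(U_c)^m)$, then $c\in F$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:polynomial} with $V=U_c$, and write $u_i=1+pw_i$ and $v_i=\nu(u_i)$. For $2\leq s\leq e-1$, consider the following statement: there is a positive integer $n$ prime to $p$ such that
\begin{equation}\label{eq:induction}
g(1+pT)=(1+pT)^n+p^sh(T)\mbox{ for some }h\in\Z[T].
\end{equation}
By \eqref{eq:linear}, it holds for $s=2$ with any positive $n\equiv g'(1)\pmod p$.

Suppose that \eqref{eq:induction} holds for some $s$, and let $\overline{h}\in\Fp[T]$ be the reduction of $h$. We have $h(0)=0$. The coefficient of $T^j$ in $g(1+pT)-(1+pT)^n$ is divisible by $p^j$, so
\[ \deg\overline{h}\leq s<e. \]
The group $U_c$ contains both $g(u_i)$ and $u_i^{[c]}$, and so it contains
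\begin{align}
g(u_i)\big(u_i^{[c]}\big)^{-n}&=\big(u_i^n+p^sh(w_i)\big)u_i^{-n}\big(1-np^{e-1}cv_i\big)\notag\\
&\equiv1+p^s\overline{h}(v_i)-np^{e-1}cv_i\pmod{p^{s+1}R}.\label{eq:quotient}
\end{align}

If $s<e-1$, then the last term in \eqref{eq:quotient} vanishes. Proposition \ref{prop:admissible} then gives $\overline{h}(v_i)\in L$ for all $i$. By Proposition \ref{prop:field}(b), we have $\overline{h}=h_1T$ for some integer $0\leq h_1<p$. In view of \eqref{eq:binomial}, it follows that
\[ g(1+pT)\equiv(1+pT)^{n+h_1p^{s-1}}\pmod{p^{s+1}\Z[T]}, \]
and the new exponent is still prime to $p$. Thus \eqref{eq:induction} holds for $s+1$.

By induction, we may take $s=e-1$. Now \eqref{eq:quotient} and Proposition \ref{prop:admissible} give
\[ \overline{h}(v_i)-ncv_i\in L\mbox{ for all }1\leq i\leq e. \]
Proposition \ref{prop:field}(b) yields $nc\in F$, and hence $c\in F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

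Take $e=2rk+1$, so that $3\leq e\leq p^r$ by hypothesis, and fix an admissible subgroup $U$. The group $G(U)$ has order
\[ p^{r(3e-1)}=p^{2r(3rk+1)}. \]
Let $c_1,\dots,c_{p^r}$ be coset representatives of $F$ in the additive group $K$, and put $G_i=(G(U),\circ_{c_i})$. By Proposition \ref{prop:local}(a), each $G_i^k$ has the same subgroups as $G(U)^k$, which proves (a).

By Proposition \ref{prop:model} and \eqref{eq:shift}, we have
\[ G_i\simeq G(U_{c_i})\mbox{ and }G_j\simeq G\big((U_{c_i})_{c_j-c_i}\big). \]
Since $c_j-c_i\notin F$ for $i\neq j$, part (b) follows from Proposition \ref{prop:separate} applied to the admissible subgroup $U_{c_i}$. \qed

\subsection{Proof of Corollary \ref{cor:growth}}

The upper bound is Proposition \ref{prop:upper}. For the lower bound, put
\[ r=\lceil\log_pn\rceil\geq2\mbox{ and }k=\lfloor n/(8r^2)\rfloor. \]
We need to show that $\kappa_p(n)>k$, and this is clear if $k=0$. If $k\geq1$, then
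\[ 2rk+1\leq2r(3rk+1)\leq8r^2k\leq n\leq p^r. \]
Theorem \ref{thm:main} therefore provides two metabelian $p$-groups of order at most $p^n$ which have the same subgroups in their $k$th powers and are not term equivalent. \qed

\end{document}
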